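\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\q{\mathfrak{q}}\def\m{\mathfrak{m}}\def\p{\mathfrak{p}}
\def\OO{\mathcal{O}}\def\FF{\mathcal{F}}\def\VV{\mathcal{V}}
\def\II{\mathcal{I}}\def\JJ{\mathcal{J}}\def\KK{\mathcal{K}}
\def\PP{\mathcal{P}}\def\NN{\mathcal{N}}\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}\def\TT{\mathcal{T}}
\def\A{\mathbb{A}}\def\Z{\mathbb{Z}}
\def\sub{\subseteq}\def\d{\partial}\def\ol{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdim}{sdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
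\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A localization criterion for homological vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the cohomology of a homological vector field, with arbitrary coefficients, to be computed on a given closed subvariety, and we show that a finite thickening of the vanishing set always satisfies it. The supervarieties may be singular and non-affine. This strengthens a theorem of Serganova and Sherman: their splitting hypothesis can be deleted, and their nondegeneracy hypothesis is sufficient but not necessary.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $Q$ be an odd vector field on a supervariety $X$, and suppose that $Q^2$ acts semisimply on functions. To a $Q$-equivariant sheaf $\FF$ one attaches a super vector space $DS_Q(X,\FF)$. For affine $X$ it is the cohomology of $Q$ on the $Q^2$-invariant sections of $\FF$, that is, the value on $\Gamma(X,\FF)$ of the Duflo--Serganova functor (\cite{DS}, \cite{GHSS}). In this paper we determine the closed subvarieties of $X$ to which this cohomology can be restricted without loss, for all $\FF$ at once.

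Serganova and Sherman proved the following algebraic counterpart of the localization theorems for Berezin integrals (see \cite{SZ}, \cite{SV}). Let $X$ be smooth and affine, $Z$ the vanishing set of $Q$, $Y$ a smooth closed subvariety with conormal bundle $\NN_Y^\vee$, and $\VV$ an equivariant vector bundle. Then \cite[Thm.~4.1]{SS} says that $DS_Q(X,\VV)=DS_Q(Y,\VV|_Y)$ provided that
\begin{enumerate}
\item $Y$ contains every point of $Z$;
\item the ideal of $Y$ is preserved by $Q$;
\item $Q$ maps $(\NN_Y^\vee|_z)_{\ol1}$ isomorphically onto $(\NN_Y^\vee|_z)_{\ol0}$ for all $z\in Z(\Bbbk)$;
\item near each $z\in Z(\Bbbk)$, the fiber $\VV|_z$ lifts $Q$-equivariantly to a space of sections.
\end{enumerate}
A derived extension to non-affine varieties, with applications to flag varieties, is announced without proof in \cite[Sec.~1.2]{SS}.

We allow $X$ to be singular, non-reduced and non-affine. Call a $Q$-stable closed subvariety $Y$ \emph{localizing} if derived restriction to $Y$ preserves $DS_Q$ for every bounded above complex of equivariant quasi-coherent sheaves. Our main result, Theorem \ref{main}, is that
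\[
Y\text{ is localizing}\iff DS_Q\big(\OO_Y\otimes^L_{\OO_X}\kappa(z)\big)=\kappa(z)\ \text{ for every point }z\in Z.
\]
In other words, the derived fibers of $Y\to X$ over $Z$ must have the cohomology of a point. The same criterion holds for any proper morphism.

Two further theorems produce localizing subvarieties. By Theorem \ref{regular}, a regularly embedded $Y$ satisfying (1)--(3) is localizing. Thus hypothesis (4), affineness and smoothness can all be removed from the theorem of \cite{SS}. Theorem \ref{thick} has no hypothesis on $Q$ along $Z$ at all: every sufficiently high infinitesimal neighborhood of the zero scheme of $Q$ is localizing.

One might expect (1) and (3) to be necessary as well as sufficient. This is false, even when $X$ is an affine superspace and $Q$ has a single zero. For smooth $Y$ in smooth affine $X$ we show that both implications
\[
\text{(1)--(3)}\ \Longrightarrow\ Y\text{ is localizing}\ \Longrightarrow\ DS_Q(X,\VV)=DS_Q(Y,\VV|_Y)\text{ for all bundles }\VV
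\]
are strict. Here, as everywhere, vector bundles have finite rank.

The proofs do not use coordinates. Theorems \ref{regular} and \ref{thick} rest on the observation that $Q$ has no zeros on a suitable blow-up of $X$. Theorem \ref{main} is proved by constructing a contracting homotopy on the dual of a free resolution.

\begin{remark}
The criterion involves all points of the scheme $Z$. Closed points suffice when the ground field is uncountable; we do not know whether they suffice over a countable field. We also give no criterion for the weaker property that concerns vector bundles alone.
\end{remark}

\subsection{Relation to other work}
For dg manifolds graded in non-positive degrees, a morphism is a quasi-isomorphism on functions exactly when it identifies the classical loci and is a quasi-isomorphism on tangent complexes. See \cite[Prop.~2.5.9]{CFK} in the algebraic setting, and \cite[Thm.~C]{BLX} and \cite{Car} in the smooth setting. Conditions (1) and (3) are the analogue of this tangential condition. It is known that for non-negative gradings a quasi-isomorphism on functions need not be one on tangent complexes \cite[App.~A]{Pr}. Example \ref{ex_plus} shows that this can happen even when all coefficients are allowed. Our criterion is closer in form to the Vietoris--Begle theorem in topology.

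Several ideas are borrowed. Lemma \ref{powers} extends the acyclicity of the filtered Koszul complex that Serre used to compute multiplicities \cite[Ch.~IV, A.3]{Se}. Lemma \ref{flat} extends \cite[Lem.~3.7, Cor.~3.10]{SS} by the d\'evissage to residue fields familiar from \cite{N}. The passage from acyclicity to a contraction in Proposition \ref{main_prop} is in the spirit of \cite{BG}. Totalization by products is used as in \cite{Pos}.

\subsection{Summary of sections}
Section 2 fixes notation and extends $DS_Q$ to complexes. Section 3 treats $\q$-supervarieties and proves two vanishing lemmas. The three theorems are stated and proved in Section 4, and Section 5 gives examples showing their limits. Section 6 applies them to vector bundles on the partial flag varieties of $GL(m|n)$.

\section{Preliminaries}

\subsection{Notation}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. A \emph{supervariety} is a separated superscheme of finite type over $\Bbbk$, and a \emph{closed subvariety} is a closed subsuperscheme. We write $\II_Y$ for the ideal of a closed subvariety $Y$, $\NN_Y^\vee=\II_Y/\II_Y^2$ for its conormal sheaf, and $\Pi$ for change of parity. Brackets are supercommutators, and the sign rule is in force throughout.

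We say that $Y\sub X$ is \emph{regularly embedded} at $z\in Y(\Bbbk)$ if the stalk of $\NN_Y^\vee$ at $z$ is free over $\OO_{Y,z}$ and $\Sym\NN_Y^\vee\to\bigoplus_j\II_Y^j/\II_Y^{j+1}$ is an isomorphism on stalks at $z$. This holds if $X$ and $Y$ are smooth at $z$, because $Y$ is then cut out by part of a formal coordinate system.

\subsection{\texorpdfstring{$\q$}{q}-modules and complexes}
As in \cite{SS}, a \emph{$\q$-module} is a super vector space $V$ with an odd operator $Q$ whose square is diagonalizable. The eigenvalues of $Q^2$ are called \emph{weights}, and $DS_QV$ is the cohomology of $Q$ on the zero weight space. We call $V$ \emph{$Q$-acyclic} if $DS_QV=0$. The functor $DS_Q$ commutes with filtered colimits and takes short exact sequences to six-term exact sequences. Products, inverse limits and $\Hom$ spaces are always formed weight by weight, so that they are again $\q$-modules.

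All complexes are \emph{bounded above}, with even differentials that commute with $Q$. For a complex $C$ of $\q$-modules we put
\[
\Tot C=\prod_i\Pi^iC^i,\qquad DS_QC=DS_Q\Tot C,
\]
where the odd operator on $\Tot C$ is $d+(-1)^iQ$ on the $i$th factor. The functor $\Tot$ is exact.

\begin{lemma}\label{complexes}
Let $C$ be a complex of $\q$-modules.
\begin{enumerate}
\item[(i)] If $C$ is bounded and each $C^i$ is $Q$-acyclic, then so is $C$.
\item[(ii)] If each $H^i(C)$ is $Q$-acyclic, then so is $C$. In particular $DS_Q$ takes quasi-isomorphisms to isomorphisms.
\item[(iii)] If $\bigoplus_i\Pi^iH^i(C)$ is nonzero and lies in a single parity, then $DS_QC\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on the length. Let $C_n=C/\tau_{\le-n}C$, where $\tau$ is the canonical truncation. It has a finite filtration whose quotients are shifts of the $H^i(C)$, $i>-n$, and cones of identity maps; the latter are $Q$-acyclic. Since $\Tot C$ is the inverse limit of the surjective tower $\Tot C_n$, we have Milnor's exact sequence
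\[
0\to{\varprojlim}^1\,\Pi DS_QC_n\to DS_QC\to\varprojlim DS_QC_n\to0 .
\]
In case (ii) every $DS_QC_n$ is zero. In case (iii), $Q$ acts by zero on each $H^i(C)$ and all connecting maps vanish by parity. So the tower $DS_QC_n$ is surjective and eventually nonzero.
\end{proof}

\section{\texorpdfstring{$\q$}{q}-supervarieties}

\subsection{Definitions}
Let $Q$ be an odd vector field on a supervariety $X$. An open subset $U$ is \emph{stable} if it is affine and $\Bbbk[U]$ is a $\q$-module.

\begin{definition}
We call $X$ a \emph{$\q$-supervariety} if it is covered by stable open subsets. Morphisms are required to intertwine the vector fields. An \emph{equivariant sheaf} on $X$ is a quasi-coherent sheaf with an odd operator $Q$ that satisfies the Leibniz rule and makes the sections over each stable open subset a $\q$-module.
\end{definition}

For affine $\q$-supervarieties these are the notions of \cite{SS}. A stable cover exists if $Q^2=0$. By Sumihiro's theorem \cite{Su} it also exists if $Q^2$ comes from a torus action and the reduced scheme of $X$ is normal. Since $X$ is separated, intersections of stable open subsets are stable, and the inclusion $j:U\to X$ of a stable open subset is affine. Thus $j_*$ is exact and preserves flatness.

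When $X=\Spec A$ we speak of equivariant $A$-modules. Each is the union of its finitely generated equivariant submodules. Each is also a quotient of $A\otimes W$ for a $\q$-module $W$, which can be taken finite-dimensional if the module is finitely generated.

Let $\JJ\sub\OO_X$ be the ideal generated by the odd functions and their images under $Q$. It contains $Q(\OO_X)$ and defines the \emph{zero scheme} of $Q$. The underlying reduced scheme is the \emph{vanishing set} $Z=Z(Q)$. For any point $z\in Z$, closed or not, we regard the residue field $\kappa(z)$ as an equivariant sheaf on $X$ with $Q=0$.

On a stable open subset $\Spec A$, choose weight vectors $\xi_1,\dots,\xi_q$ that generate $A_{\ol1}$ over $A_{\ol0}$. By the Leibniz rule,
\begin{equation}\label{J}
\JJ=(\xi_1,\dots,\xi_q,t_1,\dots,t_q),\qquad t_i=Q\xi_i .
\end{equation}
If $\xi$ is any odd weight vector and $t=Q\xi$, then $Qt\in\Bbbk\xi$. Hence, wherever $t$ is invertible, $\xi/t$ has weight zero and
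\begin{equation}\label{theta}
Q(\xi/t)=1+\xi\,Q(t)/t^2=1 .
\end{equation}

\subsection{Cohomology and pullback}
For a complex $\FF$ of equivariant sheaves, let $DS_Q(X,\FF)$ be $DS_Q$ of its alternating \v Cech complex for a finite stable cover. By Lemma \ref{complexes} this is independent of the cover and invariant under quasi-isomorphisms. If $X$ itself is stable, it equals $DS_Q\Gamma(X,\FF)$.

Every equivariant sheaf $\FF$ is a quotient of a flat one, by the following standard argument. Suppose that $\FF$ is flat over an open set $V$, and let $j:U\to X$ be stable. Choose an equivariant surjection $P\to j^*\FF$ with $P$ free, and let $R$ be its kernel. The fiber product $\FF\times_{j_*j^*\FF}j_*P$ is an extension of $\FF$ by $j_*R$, so it is flat over $V$. Over $U$ it equals $P$. Now repeat this for the members of a finite stable cover.

Consequently every complex has a resolution by a \emph{flat complex}, meaning a bounded above complex of flat equivariant sheaves. We use these to define $\otimes^L$ and $Lf^*$.

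\begin{definition}
A morphism $f:Y\to X$ of $\q$-supervarieties is \emph{localizing} if
\[
f^*:DS_Q(X,\FF)\to DS_Q(Y,Lf^*\FF)
\]
is an isomorphism for every complex $\FF$ of equivariant sheaves. A $Q$-stable closed subvariety is localizing if its inclusion is.
\end{definition}

\subsection{Universally acyclic sheaves}
A bounded complex $\KK$ of equivariant sheaves is \emph{universally acyclic} if $DS_Q(X,\KK\otimes\PP)=0$ for every flat complex $\PP$. Thus a $Q$-stable closed subvariety $Y$ is localizing exactly when $\II_Y$ is universally acyclic. A \emph{contraction} of an equivariant $A$-module is an odd $A$-linear endomorphism $h$ of weight zero with $[Q,h]=1$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] If two terms of a short exact sequence are universally acyclic, so is the third.
\item[(ii)] $\KK$ is universally acyclic if and only if its restrictions to the members of a stable cover are.
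\item[(iii)] If $M$ has a contraction, then $M\otimes_AN$ is $Q$-acyclic for every complex $N$ of equivariant modules. In particular $M$ is universally acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because tensoring with a flat complex is exact. For a stable open subset $j:U\to X$ and a flat complex $P$ on $U$ we have
\begin{equation}\label{push}
DS_Q(U,\KK|_U\otimes P)=DS_Q(X,\KK\otimes j_*P).
\end{equation}
So universal acyclicity passes to stable open subsets. Conversely, if it holds on the members of a finite stable cover, it holds on their intersections. The \v Cech complex of $\KK\otimes\PP$ then has a finite filtration with $Q$-acyclic quotients. This proves (ii). For (iii), $h\otimes1$ is a contraction of $\Tot(M\otimes_AN)$.
\end{proof}

In the next two lemmas $X=\Spec A$.

\begin{lemma}\label{powers}
Let $\xi_1,\dots,\xi_q\in A$ be odd weight vectors, $t_i=Q\xi_i$, and $I=(\xi_1,\dots,\xi_q,t_1,\dots,t_q)$. If $M$ is a finitely generated equivariant module, then $I^nM$ is universally acyclic for all large $n$.
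\end{lemma}

\begin{proof}
Let $T$ be an even variable with $QT=0$. The Rees module $\mathcal M=\bigoplus_nI^nM\,T^n$ is finitely generated over $A[\xi_iT,t_iT]$. As the $\xi_iT$ are odd, it is finitely generated over the commutative noetherian graded ring $S=A_{\ol0}[t_1T,\dots,t_qT]$. The complex
\[
0\to\mathcal M\to\bigoplus_i\mathcal M_{t_iT}\to\bigoplus_{i<j}\mathcal M_{t_iT\cdot t_jT}\to\cdots
\]
has finite length and computes the local cohomology of $\mathcal M$ with support in $S_+$. By Serre's vanishing theorem, the local cohomology of a finitely generated graded $S$-module is zero in all large degrees \cite[15.1.5]{BS}. So for large $n$ the degree $n$ part of this complex is a finite right resolution of $I^nM$ by equivariant $A$-modules.

On a summand where $t_iT$ is inverted, multiplication by $\xi_iT/t_iT$ preserves the degree, and it is a contraction by \eqref{theta}. Now apply parts (iii) and (i) of Lemma \ref{formal}.
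\end{proof}

Geometrically, the proof says that $Q$ has no zeros on the blow-up of $I$.

\begin{lemma}\label{flat}
Let $C$ be a flat equivariant module such that $C\otimes_A\kappa(z)$ is $Q$-acyclic for every $z\in Z$. Then $C\otimes_AN$ is $Q$-acyclic for every equivariant module $N$. If $\Bbbk$ is uncountable and $C$ is countably generated, the hypothesis is needed only at closed points.
\end{lemma}

\begin{proof}
Let $\TT$ be the class of $N$ with $DS_Q(C\otimes_AN)=0$. It is closed under filtered colimits. As $C$ is flat, $\TT$ contains all three terms of a short exact sequence once it contains two.

Take $t_1,\dots,t_q$ as in \eqref{J}, so that the ideal $I_Z$ of $Z$ is the radical of $(t_1,\dots,t_q)$. In the complex
\[
0\to N\to\bigoplus_iN_{t_i}\to\bigoplus_{i<j}N_{t_it_j}\to\cdots
\]
all terms after $N$ lie in $\TT$, by \eqref{theta}. Every element of its cohomology is killed by a power of $I_Z$. By Lemma \ref{complexes} it therefore suffices to treat modules with this torsion property. Passing to finitely generated submodules and filtering by powers of $I_Z$, we may assume that $N$ is finitely generated over $\ol A=A/I_Z$.

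Now $Q$ is $A$-linear on $N$, and the weight spaces of $N$ are submodules. The weight space of weight $\lambda\ne0$ has the contraction $Q/2\lambda$. The zero weight space is an extension of two modules on which $Q=0$, namely the kernel and image of $Q$. Taking prime filtrations, we are reduced to $N=\ol A/\p$ with $\p$ prime and $Q=0$.

By noetherian induction we may assume that $\ol A/\p'\in\TT$ for all primes $\p'\supsetneq\p$. Then $\kappa(\p)/(\ol A/\p)\in\TT$, since it is a union of modules filtered by such $\ol A/\p'$. Hence
\[
DS_Q(C\otimes_A\ol A/\p)\cong DS_Q(C\otimes_A\kappa(\p)),
\]
and the right side is zero by hypothesis.

Under the assumptions of the last sentence of the lemma, the left side has countable dimension over $\Bbbk$. The right side is a vector space over $\kappa(\p)$, which has uncountable dimension over $\Bbbk$ unless $\p$ is maximal. So both sides vanish automatically for non-maximal $\p$.
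\end{proof}

\section{Main theorem}

For a morphism $f:Y\to X$ of $\q$-supervarieties and a point $z$ of the vanishing set $Z\sub X$, put
\[
H_z(f)=DS_Q(Y,Lf^*\kappa(z)).
\]
If $f$ is a closed embedding, this is $DS_Q(\OO_Y\otimes^L\kappa(z))$, computed on any stable neighborhood of $z$. It is zero for $z\notin Y$.

\begin{thm}\label{main}
Let $f:Y\to X$ be a proper morphism of $\q$-supervarieties, for instance the inclusion of a $Q$-stable closed subvariety. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is localizing;
\item[(b)] $DS_Q(X,\PP)\to DS_Q(Y,f^*\PP)$ is an isomorphism for every flat equivariant sheaf $\PP$;
\item[(c)] $\kappa(z)\to H_z(f)$ is an isomorphism for every $z\in Z$.
\end{enumerate}
If $\Bbbk$ is uncountable, it is enough to require \textup{(c)} for $z\in Z(\Bbbk)$.
\end{thm}

\begin{thm}\label{regular}
Let $X$ be a $\q$-supervariety and $Y$ a closed subvariety satisfying conditions \textup{(1)--(3)} of the introduction. If $Y$ is regularly embedded at each point of $Z(\Bbbk)$, then $Y$ is localizing.
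\end{thm}

\begin{thm}\label{thick}
Let $X$ be any $\q$-supervariety, and let $Z_n$ be the closed subvariety defined by $\JJ^n$. Then $Z_n$ is localizing for all large $n$. Moreover, for each coherent equivariant sheaf $\FF$, the underived restriction
\[
DS_Q(X,\FF)\to DS_Q(Z_n,\FF/\JJ^n\FF)
\]
is an isomorphism for all large $n$.
\end{thm}

\subsection{Corollaries}
The first corollary is the case of Theorem \ref{regular} in which $X$ and $Y$ are smooth and the coefficients are flat.

\begin{cor}\label{bundles}
Let $X$ be a smooth $\q$-supervariety, and let $Y$ be a smooth closed subvariety satisfying \textup{(1)--(3)}. Then restriction gives $DS_Q(X,\VV)\cong DS_Q(Y,\VV|_Y)$ for every equivariant vector bundle $\VV$. In particular, \cite[Thm.~4.1]{SS} holds without hypothesis \textup{(4)}.
\end{cor}

\begin{cor}
If $Z$ is proper, then $DS_Q(X,\FF)$ is finite-dimensional for every coherent equivariant sheaf $\FF$. If $X$ is proper, $Y\sub X$ is localizing and $\VV$ is an equivariant vector bundle, then
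\[
\sum_p(-1)^p\sdim H^p(X,\VV)=\sum_p(-1)^p\sdim H^p(Y,\VV|_Y).
\]
\end{cor}

\begin{proof}
Filter the \v Cech complex by its truncations. The first claim follows from Theorem \ref{thick}, since $Z_n$ is proper. For the second, $DS_Q$ preserves the superdimension of finite-dimensional $\q$-modules, so the two sides are $\sdim DS_Q(X,\VV)$ and $\sdim DS_Q(Y,\VV|_Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We deduce the theorem from a statement about a single module.

\begin{prop}\label{main_prop}
Let $X=\Spec A$ and let $K$ be a finitely generated equivariant module. The following are equivalent:
\begin{enumerate}
\item[(a$'$)] $K$ is universally acyclic;
\item[(b$'$)] $K\otimes_AP$ is $Q$-acyclic for every flat equivariant module $P$;
\item[(c$'$)] $K\otimes^L_A\kappa(z)$ is $Q$-acyclic for every $z\in Z$.
\end{enumerate}
If $\Bbbk$ is uncountable, closed points suffice in \textup{(c$'$)}.
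\end{prop}

To see that this is enough, choose a finite stable cover $\{V_i\}$ of $Y$. Let $\CC$ be the \v Cech complex of sheaves on $X$ formed by the direct images of the structure sheaves of the intersections of the $V_i$. These intersections are affine over $X$, so the projection formula gives $DS_Q(X,\CC\otimes\PP)=DS_Q(Y,f^*\PP)$ for every flat complex $\PP$.

Let $\KK$ be the cone of $\OO_X\to\CC$. Conditions (a), (b), (c) say that
\[
DS_Q(X,\KK\otimes^L\FF)=0
\]
for all complexes $\FF$, for all flat sheaves $\FF$, and for all $\FF=\kappa(z)$, respectively. So (a) implies (b) and (c). For the converses we may assume $X=\Spec A$, since (b) and (c) pass to stable open subsets by \eqref{push}, and (a) is local by Lemma \ref{formal}.

As $f$ is proper, the cohomology modules of $\KK$ are finitely generated. (Filtering $\OO_Y$ by powers of the ideal generated by the odd functions reduces this to the finiteness theorem for schemes.) By descending induction on the degree, $\KK$ contains a quasi-isomorphic subcomplex $K'$ of finitely generated equivariant modules. Put $K=\Tot K'$. Then $DS_Q(\KK\otimes P)=DS_Q(K\otimes P)$ for every flat complex $P$, and Theorem \ref{main} follows from the proposition.

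\begin{proof}[Proof of Proposition \ref{main_prop}]
Clearly (a$'$) implies (b$'$) and (c$'$).

\textbf{From flat modules to flat complexes:} Let $P$ be a flat complex. If $M$ is a finitely generated $A$-module graded by parity and weight, then it is finitely presented, so $M\otimes_A-$ commutes with our products. Since flatness of a graded module can be tested on such $M$, the module $\Tot P$ is flat. For the same reason $K\otimes_A\Tot P=\Tot(K\otimes_AP)$. Hence (b$'$) implies (a$'$).

\textbf{Dualizing a resolution:} Now assume (c$'$). Choose a resolution $F_\bullet\to K$ with $F_i=A\otimes W_i$, where the $W_i$ are finite-dimensional $\q$-modules. Put
\[
E_i=\Pi^i\Hom_A(F_i,A),\qquad C=\bigoplus_{i\ge0}E_i .
\]
Give $C$ the total operator formed from $Q$ and the transposed differential, and denote it again by $Q$. Then $C$ is a countably generated free equivariant module, $Q(E_i)\sub E_i\oplus E_{i+1}$, and $Q^2(E_i)\sub E_i$. For every complex $N$ we have
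\begin{equation}\label{dual}
\Tot(F_\bullet\otimes_AN)=\Hom_A(C,\Tot N).
\end{equation}
For $N=\kappa(z)$, the zero weight space of the right side is the $\kappa(z)$-linear dual of the zero weight space of $C\otimes_A\kappa(z)$. So (c$'$) says that $C\otimes_A\kappa(z)$ is $Q$-acyclic. By Lemma \ref{flat}, $C\otimes_AN$ is $Q$-acyclic for every equivariant module $N$.

\textbf{Contracting finite pieces of $C$:} Let $D_n=E_0\oplus\dots\oplus E_n$ and $M_n=D_n+Q(D_n)$. By the Leibniz rule $M_n$ is a finitely generated equivariant submodule, and $D_n\sub M_n\sub D_{n+1}$. Since $C$ is free,
\[
\Hom_A(M_n,C)=\Hom_A(M_n,A)\otimes_AC,
\]
and this is $Q$-acyclic by the previous step. The inclusion $M_n\to C$ is a cocycle of weight zero. It therefore equals $[Q,h_n]$ for an odd $A$-linear map $h_n:M_n\to C$ of weight zero.

\textbf{Gluing the homotopies:} We claim that the $h_n$ can be chosen so that $h_{n+1}=h_n$ on $D_{n-1}$. Suppose $h_n$ is fixed, and let $h'$ be any choice on $M_{n+1}$. Then $h'|_{M_n}-h_n$ is a cocycle, so it equals $[Q,g]$ for an even map $g\in\Hom_A(M_n,C)$ of weight zero. Let $\tilde g:C\to C$ agree with $g$ on $D_n$ and vanish on $E_i$ for $i>n$. Set
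\[
h_{n+1}=h'-[Q,\tilde g]|_{M_{n+1}}.
\]
Then $[Q,h_{n+1}]=[Q,h']$, because $\tilde g$ has weight zero. Since $Q(D_{n-1})\sub D_n$, the maps $[Q,\tilde g]$ and $[Q,g]$ agree on $D_{n-1}$. This proves the claim.

\textbf{Conclusion:} On each element of $C$ the sequence $h_n$ is eventually constant, and its limit $h$ is a contraction of $C$. Composition with $h$ shows that the right side of \eqref{dual} is $Q$-acyclic for every $N$. If $N$ is a flat complex, then $F_\bullet\otimes_AN\to K\otimes_AN$ is a quasi-isomorphism, so (a$'$) holds.
\end{proof}

\subsection{Proofs of Theorems \ref{regular} and \ref{thick}}

\begin{proof}[Proof of Theorem \ref{regular}]
By Lemma \ref{formal}, it suffices to find for each closed point a stable neighborhood on which $\II_Y$ is universally acyclic. So let $X=\Spec A$, and let $I$ be the ideal of $Y$.

\textbf{Points outside $Z$:} One of the functions $t_i$ in \eqref{J} is nonzero at such a point. On the locus $t_i\ne0$, every equivariant module has the contraction $\xi_i/t_i$.

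\textbf{Generators at a point of $Z$:} Let $z\in Z(\Bbbk)$; by (1) it lies in $Y$. Choose odd weight vectors $\xi_1,\dots,\xi_q\in I$ lifting a basis of the odd part of $\NN_Y^\vee|_z=I/\m_zI$, and put $t_i=Q\xi_i$. By (2) and (3), the span $W$ of the $\xi_i$ and $t_i$ is a $\q$-submodule of $I$ that maps isomorphically onto $I/\m_zI$. Consider the equivariant map
\[
\varphi:A/I\otimes\Sym W\to\bigoplus_{j\ge0}I^j/I^{j+1}.
\]
By Nakayama's lemma and regularity, $I/AW$ and $\ker\varphi$ vanish after localizing at $z$. The first is a finitely generated module and the second is a finitely generated ideal, so their common annihilator in $A$ is not contained in $\m_z$. This annihilator is graded by parity and weight, so it contains an even weight vector that is nonzero at $z$. After inverting it, we have $I=AW$ and $\varphi$ is an isomorphism.

\textbf{Filtering $I$:} On $\Sym W$ the derivation $\delta=\sum_i\xi_i\d_{t_i}$ has weight zero, and $[Q,\delta]$ is the Euler derivation. So for $j\ge1$ the operator $1\otimes\delta/j$ is a contraction of $I^j/I^{j+1}\cong A/I\otimes\Sym^jW$. By Lemma \ref{powers}, $I^n$ is universally acyclic for some $n$. Lemma \ref{formal} now shows that $I$ is universally acyclic.
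\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
By \eqref{J}, Lemma \ref{powers} applies to $\JJ$ on each member of a finite stable cover. Hence $\JJ^n\FF$ is universally acyclic for all large $n$. In particular $DS_Q(X,\JJ^n\FF)=0$, which gives the second assertion. The case $\FF=\OO_X$ gives the first.
\end{proof}

\section{Sharpness}

In this section $Q^2=0$ on all supervarieties.

\subsection{Two smooth examples}
Let $f:Y\to X'$ be a morphism between purely odd affine superspaces on which $Q$ vanishes at the origin. Write $A=\Bbbk[X']$ and $B=\Bbbk[Y]$, and suppose that $B$ is generated over $A$ by odd elements $\xi_1,\xi_2,\xi_3$. Let $E=\A^{3|3}$ have even coordinates $\tau_j$ and odd coordinates $\eta_j$, with $Q=\sum_j\tau_j\d_{\eta_j}$. Then $\eta_j\mapsto\xi_j$, $\tau_j\mapsto Q\xi_j$ defines an equivariant closed embedding
\[
i:Y\to X=X'\times E,
\]
whose composite with the projection $p:X\to X'$ is $f$. The vanishing set of $Q$ on $X$ is the origin.

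\begin{lemma}\label{graph}
The embedding $i$ is localizing if and only if $f$ is. If $f^*$ is an isomorphism on $DS_Q$ for all equivariant vector bundles, then so is $i^*$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be flat resolutions of $\Bbbk$ over $A$ and $\Bbbk[E]$. Then $P\otimes P'$ is a flat resolution of $\Bbbk$ over $\Bbbk[X]$, so $Li^*\Bbbk=(P\otimes_AB)\otimes_{\Bbbk[E]}P'$. The origin is localizing in $E$ by Theorem \ref{regular}, so $H_0(f)\cong H_0(i)$. The first claim now follows from Theorem \ref{main}.

Let $\VV$ be an equivariant vector bundle on $X$, and let $\VV'$ be its restriction to $X'\times0$. This subvariety is localizing by Theorem \ref{regular}, so the surjection $\Hom(p^*\VV',\VV)\to\End(\VV')$ has $Q$-acyclic kernel. Hence the identity lifts to an equivariant map $\psi:p^*\VV'\to\VV$. The totalized cone of $\psi$ is a vector bundle with $Q$-acyclic fiber at the origin. By Lemma \ref{flat}, both $\psi$ and $i^*\psi$ induce isomorphisms on $DS_Q$.

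We may thus assume $\VV=p^*\VV'$. The map $p^*:DS_Q(X',\VV')\to DS_Q(X,\VV)$ is a right inverse of restriction to $X'\times0$, so it is an isomorphism. Since $i^*p^*=f^*$, the second claim follows.
\end{proof}

\begin{example}[Condition (3) is not necessary]\label{ex_plus}
Let $B=\Bbbk[\xi_1,\xi_2,\xi_3]$ with
\[
Q\xi_1=\xi_2\xi_3,\qquad Q\xi_2=\xi_3\xi_1,\qquad Q\xi_3=\xi_1\xi_2 .
\]
This is the Chevalley--Eilenberg algebra of $\mathfrak{so}(3)$. Let $A=\Bbbk[\gamma]$ be the subalgebra generated by the Cartan cocycle $\gamma=\xi_1\xi_2\xi_3$. Write $\Lambda^j$ for the forms of degree $j$ in the $\xi$'s. Then $B=A\oplus(\Lambda^1\oplus\Lambda^2)$ as an equivariant $A$-module. The second summand is killed by $\gamma$, and $Q:\Lambda^1\to\Lambda^2$ is bijective, so this summand has a contraction. Therefore $f$ is localizing, and so is $i$.

Explicitly, $X=\A^{3|4}$ with $Q=\sum_j\tau_j\d_{\eta_j}$, and $Y$ is given by
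\[
\tau_1=\eta_2\eta_3,\qquad\tau_2=\eta_3\eta_1,\qquad\tau_3=\eta_1\eta_2,\qquad\gamma=\eta_1\eta_2\eta_3 .
\]
This smooth localizing subvariety has codimension $(3|1)$, so (3) fails.
\end{example}

\begin{example}[Vector bundles do not detect the criterion]
Let $A=\Bbbk[\alpha,\beta,\gamma]$ and $B=\Bbbk[\alpha,\beta,\xi_1,\xi_2,\xi_3]$, with all variables odd. Embed $A$ in $B$ by $\gamma=\xi_1\xi_2\xi_3$, and set
\[
Q\alpha=\beta\gamma,\qquad Q\beta=-\alpha\beta,\qquad Q\xi_j=\tfrac13\alpha\xi_j .
\]
Then $Q\gamma=\alpha\gamma$ and $Q^2=0$. As an equivariant $A$-module, $B$ is the direct sum of $A$ and six modules generated by the monomials of degree $r=1,2$ in the $\xi$'s. Up to parity, such a summand is $L_r=A/(\gamma)$ with the operator $Q+\frac r3\alpha$. We have $\Tor_j^A(L_r,\Bbbk)=\Pi^j\Bbbk$, so $L_r\otimes^L_A\Bbbk$ is not $Q$-acyclic by Lemma \ref{complexes}(iii). Thus neither $f$ nor $i$ is localizing.

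On the other hand, $L_r\otimes_A\VV$ is $Q$-acyclic for every equivariant vector bundle $\VV$ on $X'$. To see this we may replace $\VV$ by its zero weight space, which is a direct summand. Write $\VV=A\otimes V$ and $Q=Q_0+Q_1+\cdots$, where $Q_j$ raises the degree in $\alpha,\beta,\gamma$ by $j$. Then $Q_0$ comes from a differential on $V$, with cohomology $H$ say, and
\[
Q_1=Q\otimes1+\alpha\rho_\alpha+\beta\rho_\beta+\gamma\rho_\gamma
\]
for even operators $\rho_\alpha,\rho_\beta,\rho_\gamma$ on $V$. The terms of degrees $1$ and $2$ in $Q^2=0$ show that these operators act on $H$, where they satisfy
\[
[\rho_\alpha,\rho_\beta]=\rho_\beta,\qquad[\rho_\alpha,\rho_\gamma]=-\rho_\gamma,\qquad[\rho_\beta,\rho_\gamma]=-\rho_\alpha .
\]
So $H$ is a finite-dimensional $\mathfrak{sl}(2)$-module, and the eigenvalues of $\rho_\alpha$ on $H$ lie in $\frac12\Z$.

Filter $L_r\otimes_A\VV$ by the degree in $\alpha,\beta$. The first page of the spectral sequence is $\Bbbk[\alpha,\beta]\otimes H$, with differential
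\[
d_1=\alpha\big(\rho_\alpha+\tfrac r3-\beta\d_\beta\big)+\beta\rho_\beta .
\]
The operator $[d_1,\d_\alpha]=\rho_\alpha+\frac r3-\beta\d_\beta$ is invertible for $r=1,2$, so the second page is zero. By Lemma \ref{graph}, restriction from $X=\A^{3|6}$ to $Y=\A^{0|5}$ preserves $DS_Q$ of every equivariant vector bundle, although $Y$ is not localizing.
\end{example}

\subsection{The remaining hypotheses}

\begin{example}[Properness cannot be omitted from Theorem \ref{main}]
Let $X=\Spec\Bbbk[t,\xi]$ with $Q=\xi\d_t$, and let $Y$ be the disjoint union of the open set $t\ne0$ and the origin. Clearly $H_z(f)=\kappa(z)$ for $z\ne0$. The span $W$ of $t$ and $\xi$ is $Q$-acyclic. By the Koszul resolution, $\Tor_j^{\Bbbk[X]}(\Bbbk,\Bbbk)$ is a direct summand of $W^{\otimes j}$, so $H_0(f)=\Bbbk$ by Lemma \ref{complexes}(ii). Thus (c) holds. But $DS_Q$ is de Rham cohomology here, of dimension $(1|0)$ on $X$ and $(2|1)$ on $Y$.
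\end{example}

\begin{example}[The order $n$ in Theorem \ref{thick} is not bounded in terms of $\dim X$]
Let $d\ge2$ and $X=\A^{2|3}$, with $Q=\sum_jt_j\d_{\xi_j}$, where $t_1=x^d$, $t_2=y^d$, $t_3=x^{d-1}y$. Put $\mathfrak a=(t_1,t_2,t_3)\sub\Bbbk[x,y]$, so that $\JJ^d=\bigoplus_j\mathfrak a^{d-j}\Lambda^j$ (non-positive powers of $\mathfrak a$ being the unit ideal). The element
\[
t_3^{d-1}\xi_3-t_1^{d-2}t_2\,\xi_1\in\JJ^d
\]
is a cocycle. If it were a coboundary in $\JJ^d$, then $t_3^{d-1}$ would lie in $(t_1,t_2)\mathfrak a^{d-2}$. This monomial ideal is generated in the degree of $t_3^{d-1}$, and none of its generators has $y$-exponent $d-1$. So $DS_Q\JJ^d\ne0$, and $Z_d$ is not localizing.
\end{example}

\section{Homogeneous superspaces}

Wherever hypotheses (1)--(3) are verified for a homogeneous space $G/K$ in \cite[Sec.~6]{SS}, Corollary \ref{bundles} gives localization for every homogeneous vector bundle with no further argument. We now turn to a family of spaces that are not affine.

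Let $W=W'\oplus W_1\oplus\dots\oplus W_k$ be a super vector space of dimension $(m|n)$, with $\dim W_i=(1|1)$. Let $u\in\mathfrak{gl}(W)_{\ol1}$ vanish on $W'$, preserve each $W_i$, and satisfy $u^2=c_i$ on $W_i$, for distinct nonzero scalars $c_i$. Let $X$ be the supervariety of flags
\[
0=F_0\sub F_1\sub\dots\sub F_s=W,\qquad\dim F_j/F_{j-1}=d_j .
\]
The standard affine charts attached to an eigenbasis of $u^2$ are stable, so $u$ makes $X$ a $\q$-supervariety. Write $\EE_j$ for the bundle with fibers $F_j/F_{j-1}$. For $s$-tuples of partitions $\lambda,\mu$, use Schur functors to define
\[
\VV_{\lambda,\mu}=\bigotimes_jS_{\lambda_j}(\EE_j)\otimes S_{\mu_j}(\EE_j^\vee).
\]
For a function $\phi:\{1,\dots,k\}\to\{1,\dots,s\}$, let $X_\phi$ be the supervariety of flags $F'_\bullet$ in $W'$ with quotients of dimensions $d_j-|\phi^{-1}(j)|\cdot(1|1)$. It is empty if one of these has a negative entry. Define $\VV^\phi_{\lambda,\mu}$ on $X_\phi$ by the same formula as above. We embed $X_\phi$ in $X$ by $F_j=F'_j\oplus\bigoplus_{\phi(i)\le j}W_i$.

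\begin{thm}\label{flags}
The subvariety $\bigsqcup_\phi X_\phi$ is localizing in $X$, and
\[
DS_u(X,\VV_{\lambda,\mu})\cong\bigoplus_\phi\bigoplus_p\Pi^pH^p(X_\phi,\VV^\phi_{\lambda,\mu}).
\]
\end{thm}

\begin{proof}
A closed point of $Z(u)$ is a $u$-invariant flag. Its members are sums of their intersections with the eigenspaces $W',W_1,\dots,W_k$ of $u^2$, and each $W_i$ is a simple $\q$-module. So the flag lies in exactly one $X_\phi$. Moreover $u$ vanishes identically along $X_\phi$. This gives (1) and (2).

At a closed point of $X_\phi$, the tangent space to $X$ is
\[
\bigoplus_{j<l}\Hom(F_j/F_{j-1},F_l/F_{l-1}).
\]
Two different quotients of the flag share no nonzero eigenvalue of $u^2$. So the kernel of $u^2$ on this space is the tangent space to $X_\phi$. Hence $u^2$ is invertible on the conormal space, which gives (3), and Theorem \ref{regular} applies.

On $X_\phi$ the bundle $\EE_j$ is the direct sum of the bundle with fibers $F'_j/F'_{j-1}$ and the trivial bundles with fibers $W_i$, $\phi(i)=j$. Expanding the tensor powers, we get $\VV_{\lambda,\mu}|_{X_\phi}=\VV^\phi_{\lambda,\mu}\oplus\mathcal R$, where $\mathcal R$ is a direct summand of a sum of bundles that each have some $W_i$ or $W_i^*$ as a tensor factor. Such bundles have contractions, so $\mathcal R$ contributes nothing. Finally $u$ acts by zero on $\VV^\phi_{\lambda,\mu}$, so only the \v Cech differential remains.
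\end{proof}

If the cohomology of $\VV_{\lambda,\mu}$ on $X$ lies in a single degree $p$, Theorem \ref{flags} computes $\Pi^pDS_uH^p(X,\VV_{\lambda,\mu})$. In general, filtering by truncations gives
\[
\sum_p\dim DS_uH^p(X,\VV_{\lambda,\mu})\ \ge\ \sum_{\phi,p}\dim H^p(X_\phi,\VV^\phi_{\lambda,\mu}),
\]
where $\dim$ is the total dimension. For $k=\min(m,n)$ the $X_\phi$ are ordinary flag varieties, and the right side is given by the Borel--Weil--Bott theorem. For the effect of the Duflo--Serganova functor on Euler characters, as opposed to cohomology, see \cite{HR} and \cite{GH}.

\end{document}
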